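\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,parskip}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Walk}{Random Walk}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Separation cutoff for non-uniform random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove separation cutoff for a large class of non-uniform random transposition walks on $S_n$, at $\log n$ times the relaxation time of one card. The class contains the uniform walk and the walks on all connected regular graphs of linear degree, tori and hypercubes. In the dense case, the proof routes a small set of cards one at a time and treats the rest of the deck spectrally.
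\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{White}, White proves separation cutoff for the random transposition walk at time $\frac12 n\log n$. His strong stationary time replaces permutations by their cycle types, so it needs all transpositions to be equally likely. Here we allow them to have different probabilities.

Let $c_{xy}=c_{yx}\ge0$ be weights on the pairs of distinct positions in $[n]$, with $\sum_{x<y}c_{xy}=1$ and with connected support. Let $\frac1n\le h\le\frac12$.

\begin{Walk}\label{wal:c}
Start with card $x$ in position $x$, for each $x$. At each step, do nothing with probability $h$. Otherwise choose a pair of positions $\{x,y\}$ with probability $c_{xy}$ and swap the cards there.
\end{Walk}

Let $d_x=\sum_yc_{xy}$, and let $(\Lap\phi)(x)=\sum_yc_{xy}(\phi(x)-\phi(y))$ be the Laplacian of the weights. Write $\gamma$ for its spectral gap and $p_t=e^{-t\Lap}$ for its heat kernel, and put
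\[L=\log n,\qquad T=L/\gamma .\]
For a sequence of weights with $n\to\infty$, consider the following conditions. Each concerns only one card.
\begin{itemize}
\item[(F)] The truncated weights $\min(c_{xy},\gamma L^{4/5}/n)$ have spectral gap $(1-o(1))\gamma$.
\item[(U)] $p_s(x,x)\le 2/n$ for all $x$, where $s=L^{1/4}/\gamma$.
\item[(D)] There is $\phi:[n]\to[-1,1]$ with $\sum_x\phi(x)=0$, $\|\phi\|_2^2\ge n^{1-o(1)}$ and $\ip{\phi}{\Lap\phi}\le(1+o(1))\gamma\|\phi\|_2^2$.
\end{itemize}
Condition (F) says that the gap is carried by weights which are nearly flat, and (U) says that one card mixes quickly in the uniform norm. Condition (D) says that a slowest mode is spread over many positions.

\begin{Theorem}\label{thm:main}
Suppose that (F) or (U) holds. Then for each $\eps>0$, the separation distance of Random Walk \ref{wal:c} at time $(1+\eps)T/(1-h)$ tends to $0$. If (D) also holds, the walk has cutoff in separation distance at
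\[\frac{\log n}{(1-h)\gamma}.\]
Condition (D) is automatic under (U), and for vertex-transitive weights.
\end{Theorem}

For dense weights, no spectral hypothesis is needed.

\begin{Corollary}\label{cor:dense}
Suppose that $n\max c_{xy}=O(\min d_x)$, and that at least $n^{1-o(1)}$ positions have $d_x\le(1+o(1))\min_yd_y$. Then Random Walk \ref{wal:c} has cutoff in separation distance at $T/(1-h)$. In particular, this holds for equal weights on the edges of any connected regular graph whose degree is of order $n$.
\end{Corollary}

Uniform weights have $\gamma=2/(n-1)$, so taking $h=1/n$ recovers White's theorem. Section \ref{sec:cutoff} proves Theorem \ref{thm:main} and Corollary \ref{cor:dense}, apart from the estimates for flat weights, which occupy Section \ref{sec:key}.

\subsection{History of the problem}

Diaconis and Shahshahani \cite{DS} proved total variation cutoff for uniform weights. Matthews \cite{Matthews} proposed a strong stationary time giving separation cutoff, and White \cite{White} replaced that argument after finding an error in it. Francis and Nestoridi \cite{FN} then showed that the separation distance at time $\frac n2(\log n+a)$ tends to $1-\exp(-e^{-a})$. They also transfer this profile to perturbations of the walk of size $O(1/n!)$. For uniform weights these results are more precise than Theorem \ref{thm:main}, which does not give a window.

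With general weights, the walk is a discrete time version of the interchange process. Lacoin \cite{Lacoin} proved both total variation and separation cutoff on the path. Total variation cutoff is known on the cycle \cite{Defant} and for certain weights with two classes of cards \cite{NY}, and for the unlabelled process on tori \cite{HKS}. Mixing bounds on general graphs, up to constant or logarithmic factors, are given in \cite{AK,Alon}. Bernstein, Bhatnagar and Pak \cite{BBP} ask whether there is cutoff when $c_{xy}$ is proportional to $|x-y|^3$.

Total variation cutoff does not imply separation cutoff \cite{HLP}. The separation time is at most about twice the total variation time, but for uniform weights the two agree, so this bound loses a factor of two. Two-sided pointwise estimates do not give the answer either, because cards which never move make some permutations far too likely. The main work below is therefore a one-sided estimate under (F).

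\begin{Example}
If $c_{xy}$ is proportional to $|x-y|^3$, the degrees vary continuously with $x/n$ and Corollary \ref{cor:dense} applies. This answers the question of \cite{BBP} for separation distance.

If $c_{xy}$ is proportional to $\mathrm{dist}(x,y)^{-\alpha}$ on a cycle, with $0\le\alpha<1$, then truncation removes $o(\gamma)$ from each degree, so (F) holds.

On the torus $\mathbb Z_m^d$, Fourier expansion gives $np_t(x,x)\le\exp(Cde^{-\gamma t})$ when $\gamma t\ge1$, for an absolute constant $C$. As $d\le\log_2n$, condition (U) holds for all $m$ and $d$, including the hypercube. The theorem gives cutoff in each of these examples.
\end{Example}

We use several ideas from elsewhere. Lemma \ref{lem:ops}(c) is the doubling argument of Alon and Kozma \cite{AK}. Conditioning on the trajectories of some cards goes back at least to Morris \cite{Morris}, and Defant \cite{Defant} combines it with a random order of the cards. Lemma \ref{lem:split} is a permutation version of a decomposition from communication complexity, due to Kothari, Meka and Raghavendra \cite{KMR} and building on \cite{GLMWZ}. The lower bound uses the theory of stable polynomials from \cite{BBL,BB}.

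\subsection{Notation}

An \emph{arrangement} is a bijection from cards to positions, and $\pi_t$ is the arrangement at time $t$. The separation distance is $\sep(t)=\max_\sigma(1-n!\Pr(\pi_t=\sigma))$. Cutoff at $t_n$ means that, for each $\eps>0$, this tends to $0$ at time $(1+\eps)t_n$ and to $1$ at time $(1-\eps)t_n$. We take $n$ large throughout, and round times to integers where necessary.

We write $(m)_\ell=m(m-1)\cdots(m-\ell+1)$, and $H$ for Shannon entropy. Norms and inner products of functions of arrangements refer to the uniform probability measure. All others refer to counting measure.

The transposition of positions $x$ and $y$ is $\tau_{xy}$. For any symmetric nonnegative matrix $a$, put
\[\Delta_a=\sum_{x<y}a_{xy}(1-\tau_{xy}),\]
and write $\Delta=\Delta_c$. The continuous time walk has semigroup $e^{-t\Delta}$. We write $A\preceq B$ if $B-A$ is positive semidefinite in every unitary representation.

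Since $\tr\Lap=2$, we have $\gamma\le2/(n-1)$ and $T\ge(n-1)L/2$. On $m$ points, each diagonal entry of a Laplacian is at least $1-1/m$ times its gap.

\subsection{Levels}

Consider $m$ cards in $m$ positions. The \emph{level} of the irreducible representation $\la$ of $S_m$ is $m-\la_1$. For a function $f$ of the arrangement, let $f^{=\ell}$ be its projection onto the representations of level $\ell$. Let $f_S$ be its conditional expectation given the positions of a set $S$ of cards.

\begin{Lemma}\label{lem:levels}
We have $\|f^{=\ell}\|^2\le\sum_{|S|=\ell}\|f_S\|^2$.
\end{Lemma}
\begin{proof}
The map $f\mapsto f_S$ is the projection which averages over relabellings of the cards outside $S$. The sum of these maps over $|S|=\ell$ is central and positive semidefinite. Taking traces, it acts on a representation $\la$ of level $\ell$ by the scalar $\binom m\ell\dim\bar\la/\dim\la$, where $\bar\la$ is $\la$ without its first row. This is at least $1$, since a standard tableau of shape $\la$ is determined by its entries below the first row.
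\end{proof}

Let $\beta_a(\ell)$ be the least eigenvalue of $\Delta_a$ on the representations of level $\ell$.

\begin{Lemma}\label{lem:ops}
Let $a$ be a symmetric nonnegative $m\times m$ matrix whose Laplacian has gap $\gamma_a$.
\begin{itemize}
\item[(a)] $\beta_a(\ell)\ge\ell\gamma_a-\max_{|S|=\ell}\sum_{x,y\in S}a_{xy}$.
\item[(b)] If all entries of $a$ are at least $1/(2m)$, then $\beta_a(\ell)\ge\ell/4$.
\item[(c)] If $a$ is stochastic, then $\Delta_{a^2}\preceq2\Delta_a$. Also, $\Delta_{p_t}\preceq t\Delta$ for all $t>0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) A representation of level $\ell$ occurs among the functions of $\ell$ distinct positions, and not among the functions of $\ell-1$ positions. Take $F$ in such a copy of it, and extend $F$ by zero to all of $[m]^\ell$. Then $F$ sums to zero in each coordinate, so the Dirichlet form of $\ell$ independent walks at $F$ is at least $\ell\gamma_a\|F\|^2$. Moves to vacant positions contribute at most $\ip F{\Delta_aF}$ to this form. Moves to occupied positions contribute $\sum_{\mathbf x}F(\mathbf x)^2\sum_{i\ne j}a_{x_ix_j}$.

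(b) The sum of all transpositions acts on $\la$ by the sum of its contents \cite{DS}, which is at most $\sum_i\binom{\la_i}2\le m(\la_1-1)/2$. So $\sum_{x<y}(1-\tau_{xy})$ acts on level $\ell$ by scalars which are at least $m\ell/2$.

(c) The octopus inequality \cite[Theorem 2.3]{CLR} states that, for a fixed $x$ and nonnegative numbers $b_y$ indexed by $y\ne x$,
\[\sum_{y<z}b_yb_z(1-\tau_{yz})\preceq\Big(\sum_yb_y\Big)\sum_yb_y(1-\tau_{xy}).\]
Take $b_y=a_{xy}$, add $a_{xx}\sum_ya_{xy}(1-\tau_{xy})$ to both sides, and sum over $x$. This gives the first claim. It follows that $\Delta_{p_t}\preceq2^j\Delta_{p_{t/2^j}}$, and the right side tends to $t\Delta$.
\end{proof}

\section{The separation cutoff}\label{sec:cutoff}

Both halves of the cutoff need lower bounds on $\beta_c(\ell)$. These must be asymptotically sharp at low levels, but may be crude at high levels.

\begin{Definition}\label{def:G}
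Put $\delta=L^{-3/10}$, and
\[(\ell_0,Q,K)=\begin{cases}(nL^{-5/6},\ 100\log L,\ \exp(L^{9/10}))&\text{in case (F),}\\ (n^{1-\delta},\ 8L^{1/4},\ n^{6\delta})&\text{in case (U).}\end{cases}\]
Let $G(\ell)=(1-\eta)\gamma\ell$ for $\ell\le\ell_0$ and $G(\ell)=\gamma\ell/Q$ for $\ell>\ell_0$, where $\eta$ tends to $0$ sufficiently slowly as $n\to\infty$.
\end{Definition}

\begin{Lemma}\label{lem:sum}
For fixed $\theta\ge\frac12$ and $t\ge\theta T$,
\[\sum_{\ell\ge1}\binom n\ell K^\ell e^{-G(\ell)t}\le\exp(n^{1-\theta+o(1)})-1+o(1).\]
In particular, the sum tends to $0$ if $\theta>1$.
\end{Lemma}
\begin{proof}
In both cases $K=n^{o(1)}$ and $Q\log(enK/\ell_0)=o(L)$. A term with $\ell\le\ell_0$ is at most $(n^{1-\theta+o(1)})^\ell/\ell!$. A term with $\ell>\ell_0$ is at most the $\ell$th power of $(enK/\ell_0)e^{-\theta L/Q}$, and this quantity tends to $0$.
\end{proof}

We call weights \emph{flat} if they are all at most $2L^{4/5}/n$ times their own spectral gap. This property is unchanged by rescaling. Under (F), the truncated weights are flat.

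\begin{Proposition}\label{prop:gaps}
Under (F) or (U), $\beta_c(\ell)\ge G(\ell)$ for all $\ell\ge1$.
\end{Proposition}
\begin{proof}
Decreasing the weights decreases $\Delta$. So case (F) follows from Lemma \ref{lem:flatgaps} below, applied to the normalised truncated weights.

Assume (U). As $p_s$ is positive semidefinite, all its entries are at most $2/n$, and $|np_{2s}(x,y)-1|\le e^{-\gamma s}\le\frac12$. Parts (b) and (c) of Lemma \ref{lem:ops} give $\beta_c(\ell)\ge\ell/(8s)=\gamma\ell/Q$.

Put $r=L^{-1/3}/\gamma$. If $v$ is a unit vector supported on at most $4n^{1-\delta}$ points, Jensen's inequality for its spectral measure gives
\begin{equation}\label{eq:small}
\ip v{p_rv}\le\ip v{p_sv}^{r/s}\le(8n^{-\delta})^{r/s}=:\omega .
\end{equation}
Here $\omega=\exp(-(1+o(1))L^{7/60})$. For $\ell\le\ell_0$, parts (a) and (c) of Lemma \ref{lem:ops} now give $\beta_c(\ell)\ge\ell(1-e^{-\gamma r}-\omega)/r=(1-o(1))\gamma\ell$.
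\end{proof}

We next prove the upper bound under (U), where a two-sided estimate is possible. The first step shows that every set of cards spreads out in time $o(T)$.

\begin{Lemma}\label{lem:nash}
Assume (U). There is $t_0=o(T)$ such that the density $f$ of the continuous time walk at time $t_0$ satisfies $\|f_S\|^2\le K^{|S|}$ for every set $S$ of cards.
\end{Lemma}
\begin{proof}
Let $\ell=|S|$ and $p=p_r$, with $r$ and $\omega$ as in \eqref{eq:small}. Note that $\omega\le\delta^3$. Let $F\ge0$ be a unit vector on the $\ell$-tuples of distinct positions, and let $X$ have law $F^2$. We claim that
\begin{equation}\label{eq:entropy}
H(X)\ge(1-5\delta)\ell L-\frac{4L}\delta\ip F{\Delta_pF}.
\end{equation}
Order the $\ell$ cards by independent uniform marks in $[0,1]$, independent of $X$. For a card $j$, let $U$ be the set of positions not occupied by earlier cards. Let $v^2$ be the conditional law of $X_j$ given the order and the positions of the earlier cards, and put
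\[\mathcal E_j=\E\sum_{\{x,y\}\subseteq U}p(x,y)(v(x)-v(y))^2 .\]
For a fixed order, the triangle inequality in $\ell^2$ bounds this by the part of $\ip F{\Delta_pF}$ coming from swaps which move $j$ and no earlier card. Each swap is counted for only one $j$, so $\sum_j\mathcal E_j\le\ip F{\Delta_pF}$.

Call $j$ \emph{heavy} if $v(X_j)^2\ge n^{\delta-1}$. The function $\psi=(v-\frac12n^{(\delta-1)/2})_+$ is supported on at most $4n^{1-\delta}$ points, and $\psi^2\ge v^2/4$ wherever $v^2\ge n^{\delta-1}$. Replacing $v$ by $\psi$ decreases the Dirichlet form. So \eqref{eq:small} gives
\[\mathcal E_j\ge\E\sum_x\psi(x)^2p(x,U)-\omega\ge\frac\delta4\Big(\Pr(j\text{ is heavy})-\Pr(p(X_j,U)<\delta)\Big)-\omega .\]
Condition on $X$ and on the mark of $j$, and suppose that this mark is at most $1-2\delta$. Then the positions belong to $U$ independently, each with probability at least $2\delta$. So $p(X_j,U)$ has mean at least $2\delta$ and variance at most $p_{2r}(X_j,X_j)\le\omega$. Chebyshev's inequality gives $\Pr(p(X_j,U)<\delta)\le3\delta$.

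Hence the expected number of heavy cards is at most $4\delta\ell+\frac4\delta\ip F{\Delta_pF}$. By the chain rule $H(X)=\sum_j\E\log v(X_j)^{-2}$, where each logarithm is nonnegative and exceeds $(1-\delta)L$ unless $j$ is heavy. This proves \eqref{eq:entropy}.

Now let $\mu_t$ be the law of the positions of $S$ at time $t$. Put $y=-\log\|\mu_t\|_2^2$ and $F=\mu_t/\|\mu_t\|_2$. Jensen's inequality gives $H(X)\le2\log\sum F=y$. By \eqref{eq:entropy} and Lemma \ref{lem:ops}(c),
\[\frac{dy}{dt}=2\ip F{\Delta F}\ge\frac\delta{2rL}\big((1-5\delta)\ell L-y\big).\]
Since $y(0)=0$, we have $y\ge(1-6\delta)\ell L$ at time $t_0=(2rL/\delta)\log(1/\delta)$. This time is $O(TL^{-1/30}\log L)$, and $\|f_S\|^2=(n)_\ell e^{-y}\le n^{6\delta\ell}$.
\end{proof}

\begin{Proposition}\label{prop:uniform}
Assume (U), and fix $\eps>0$. After $N\ge(1+\eps)T$ independent transpositions with law $c$, every arrangement of sign $(-1)^N$ has probability $(2+o(1))/n!$.
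\end{Proposition}
\begin{proof}
Work in the regular representation, and take $f$ from Lemma \ref{lem:nash}. Lemmas \ref{lem:levels} and \ref{lem:sum} and Proposition \ref{prop:gaps} give
\[\tr e^{-N\Delta}=\ip f{e^{-(N-2t_0)\Delta}f}\le1+\sum_{\ell\ge1}\binom n\ell K^\ell e^{-G(\ell)(N-2t_0)}=1+o(1).\]
The transition operator is $1-\Delta$. Multiplication by the sign shows that the spectrum of $\Delta$ is symmetric under $E\mapsto2-E$. The trivial and sign representations contribute $2/n!$ to the probability in question. The others contribute at most $\frac1{n!}\sum_{0<E<2}|1-E|^N$ in absolute value, with eigenvalues counted by multiplicity. By the symmetry, this sum is at most $2(\tr e^{-N\Delta}-1)=o(1)$.
\end{proof}

The counterpart for flat weights is one-sided. It allows arbitrary interference between the steps, which is how we deal with the weights removed by truncation. We prove it in Section \ref{sec:key}.

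\begin{Proposition}\label{prop:key}
Let $c$ be flat, and fix $\eps>0$. Apply $N\ge(1+\eps)T$ independent transpositions with law $c$, with any fixed permutations of the positions inserted before, between and after them. Then every arrangement of the attainable sign has probability at least $(2-o(1))/n!$, uniformly in the arrangement and the inserted permutations.
\end{Proposition}

\begin{Corollary}\label{cor:upper}
Under (F) or (U), $\sep((1+\eps)T/(1-h))\to0$ for each $\eps>0$.
\end{Corollary}
\begin{proof}
Let $t=(1+\eps)T/(1-h)$. Each sign has probability $\frac12(1\pm(1-2h)^t)=\frac12+o(1)$, because $h\ge1/n$ and $t\ge(n-1)L/2$. With probability $1-o(1)$ there are at least $(1+\eps/2)T$ swaps. Under (U), condition on their number and apply Proposition \ref{prop:uniform}.

Under (F), let the truncated weights have total mass $\Lambda$. Each swap may be generated by drawing from the normalised truncated weights with probability $\Lambda$, and from the normalised remainder otherwise. Condition on the types of all steps and on the values of the remainder steps. This determines the final sign. The normalised truncated weights are flat, and their value of $T$ is $T'=(1+o(1))\Lambda T$, which tends to infinity. With probability $1-o(1)$ they are used at least $(1+\eps/2)T'$ times, and then Proposition \ref{prop:key} applies.

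In both cases, every arrangement has probability at least $(1-o(1))/n!$.
\end{proof}

For the lower bound we need the following result of Borcea and Br\"and\'en \cite[Proposition 1.3]{BB}, which extends \cite[Theorem 4.20]{BBL}. Suppose that a multi-affine complex polynomial $P$ has no zeros in the open unit polydisc. Then neither does $\theta P+(1-\theta)P\circ\tau$, for any $\theta\in[0,1]$ and any transposition $\tau$ of the variables.

\begin{Proposition}\label{prop:lower}
Assume (D), and either (F) or (U). Then $\sep((1-\eps)T/(1-h))\to1$ for each $\eps>0$.
\end{Proposition}
\begin{proof}
The continuous time walk at time $t$ is Random Walk \ref{wal:c} after a Poisson number of steps with mean $t/(1-h)$, and separation distance is nonincreasing. So it suffices to treat the continuous time walk at $t=(1-\eps)T$, for each $\eps\in(0,\frac12)$. With $\phi$ as in (D), define
\[Z_t(z)=\E\prod_x\big(1+z\phi(x)\phi(\pi_t(x))\big),\]
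and define $Z_\infty$ in the same way from a uniform arrangement. For real $|z|<1$ the product is positive, so
\begin{equation}\label{eq:test}
1-\sep(t)\le Z_t(z)/Z_\infty(z).
\end{equation}

The polynomial $\E\prod_x(1+\phi(x)w_{\pi_t(x)})$ has no zeros in the open unit polydisc when $t=0$. By Trotter's formula, $e^{-t\Delta}$ is a limit of products of operators $\theta+(1-\theta)\tau_{xy}$. The quoted result and Hurwitz's theorem show that the polynomial has no zeros there at any time. Hence $\log Z_t(z)=\sum_{j\ge1}\kappa_jz^j$ is analytic for $|z|<1$. By Jensen's inequality and (D),
\[\kappa_1=\ip\phi{p_t\phi}\ge n^{\eps-o(1)}.\]

To bound the other coefficients, let $B$ be a set of $\ell$ positions and put $m=n-\ell$. Let $e_j(B)$ be the $j$th elementary symmetric function of the values of $\phi$ outside $B$. Since $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ and $\phi$ sums to zero,
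\[\Big|\prod_{x\notin B}(1+y\phi(x))\Big|\le\exp(|y|\ell+|y|^2m/2).\]
Cauchy's estimate on the circle $|y|^2=j/m$ gives
\begin{equation}\label{eq:esym}
e_j(B)^2\le e^{2\ell+j}\binom mj .
\end{equation}
As $Z_\infty(z)=\sum_jz^je_j(\emptyset)^2/\binom nj$, this shows that $Z_\infty(z)\to1$ as $z\to0$, uniformly in $n$.

Take independent uniform signs $\xi_i$, and put $f(\pi)=\prod_i(1+\xi_i\phi(\pi(i))/\sqrt6)$. Then $Z_t(1/6)=\E_\xi\ip f{e^{-t\Delta}f}$. If $|S|=\ell$, expanding the factors with $i\notin S$ and using \eqref{eq:esym} gives
\[\E_\xi\|f_S\|^2\le(7/6)^\ell\max_{|B|=\ell}\sum_j6^{-j}\frac{e_j(B)^2}{\binom{n-\ell}j}\le2\cdot9^\ell .\]
So Lemmas \ref{lem:levels} and \ref{lem:sum} and Proposition \ref{prop:gaps} give $\log Z_t(1/6)\le n^{\eps+o(1)}$.

The coefficient of $z^j$ in $Z_t$ is the quadratic form of $e^{-t\Delta}$ at the function $B\mapsto\prod_{x\in B}\phi(x)$ on $j$-sets, so it is nonnegative. Therefore $\log|Z_t(z)|\le n^{\eps+o(1)}$ throughout $|z|\le1/6$. The Borel--Carath\'eodory inequality gives $|\kappa_j|\le6^jn^{\eps+o(1)}$, uniformly in $j$. At $z=-n^{-\eps/2}$ we obtain
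\[\log Z_t(z)\le-n^{\eps/2-o(1)}+n^{o(1)},\]
and the result follows from \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:upper} and Proposition \ref{prop:lower}, only the last sentence remains. For this it suffices to find a $\gamma$-eigenvector $\psi$ with $\|\psi\|_\infty^2\le n^{-1+o(1)}\|\psi\|_2^2$.

Under (U), any unit $\gamma$-eigenvector satisfies $\psi(x)^2e^{-\gamma s}\le p_s(x,x)\le2/n$, which is enough. For vertex-transitive weights, take a standard Gaussian vector in the eigenspace, of dimension $\nu$ say. Each coordinate has variance $\nu/n$. So with positive probability $\|\psi\|_2^2\ge\nu/4$ and $\|\psi\|_\infty^2\le4\nu L/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Write $c_{\max}=\max c_{xy}$ and $d_{\min}=\min d_x$, so that $nc_{\max}\le Cd_{\min}$ for a constant $C$. We may pass to subsequences and treat two cases.

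Suppose first that $nc_{\max}>\gamma L^{4/5}$. For orthonormal eigenvectors $\psi_i$ of $\Lap$ with eigenvalues $E_i$,
\[\sum_i(d_x-E_i)^2\psi_i(x)^2=\sum_yc_{xy}^2\le c_{\max}d_x .\]
So the sum of $\psi_i(x)^2$ over $E_i\le d_x/2$ is at most $4C/n$, and
\[p_s(x,x)\le\frac1n+\frac{4C}ne^{-\gamma s}+e^{-d_xs/2}.\]
As $d_xs\ge L^{21/20}/C$, condition (U) holds.

Otherwise (F) holds, and we check (D). If $d_{\min}\ge(1+1/L)\gamma$, then a unit $\gamma$-eigenvector satisfies $(d_x-\gamma)|\psi(x)|\le c_{\max}\sqrt n$. Thus $\|\psi\|_\infty\le L^2/\sqrt n$, which is enough. If $d_{\min}<(1+1/L)\gamma$, then $n^{1-o(1)}$ positions have degree at most $(1+o(1))\gamma$. Pair them up, let $\phi$ take the values $1$ and $-1$ in a random order on each pair, and set $\phi=0$ elsewhere. The expected Rayleigh quotient is at most $(1+o(1))\gamma+c_{\max}=(1+o(1))\gamma$, so some choice satisfies (D).
\end{proof}

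\section{The key result}\label{sec:key}

In this section $c$ is flat, and we prove Proposition \ref{prop:key}. We run the walk for a short time forwards from the identity, and for a short time backwards from the target. This gives two arrangements of high entropy. Their laws can be cut into pieces in which a small common set of cards is fixed and all other cards are well spread. We then join the fixed cards to their targets one at a time, and show that the other cards mix whichever routes these take.

Take $\eps\in(0,1)$, and use the parameters of case (F) in Definition \ref{def:G}. Put
\[R=2L^{4/5},\qquad k=nL^{-5/6},\qquad\gamma'=(1-3L^{-1/30})\gamma,\]
so that $c_{\max}\le R\gamma/n$.

For a set $U$ of positions, let $c|_U$ be the restricted weights, $\Lambda(U)$ their total mass, and $\Lap_U$ their Laplacian. Suppose that $|U|\ge n-k$. Extending test functions by zero shows that $\Lap_U$ has gap at least $\gamma-kc_{\max}$. So its gap and all its diagonal entries are at least $\gamma'$. Also,
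\begin{equation}\label{eq:mass}
1-\Lambda(U)\le kR\gamma=o(1).
\end{equation}

\begin{Definition}\label{def:history}
Let $A$ be a set of cards with given starting positions. A random step is \emph{revealed} if it moves a card of $A$, and \emph{hidden} otherwise. The \emph{history} $\Hist_A$ records which steps are revealed, and their values.
\end{Definition}

The history determines the set $U_j$ of positions free of $A$ just before step $j$, and its law does not depend on the other cards. Given the past, step $j$ is hidden with probability $\Lambda(U_j)$. Given the whole history, the hidden steps are independent, and a hidden step $j$ has law $c|_{U_j}/\Lambda(U_j)$.

Each revealed step or inserted permutation gives a bijection between the free positions before and after it. We use these bijections to identify all the $U_j$ with a single set. In these coordinates, the cards outside $A$ move only by the hidden steps. One such card has transition matrix $I-\Lap_{U_j}/\Lambda(U_j)$ at a hidden step $j$, with its rows and columns relabelled.

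\begin{Lemma}\label{lem:onecard}
Let $m\ge n-k$ and $M\ge2$. For $1\le j\le M$, let $P_j$ be any relabelling of $I-\Lap_{U_j}/\Lambda_j$, where $|U_j|=m$ and $\frac12\le\Lambda_j\le1$. Then every entry of $P_1\cdots P_M$ is at least
\[\frac1m\Big(1-(1+2R\gamma M)^2(1-\gamma')^{M-2}\Big).\]
\end{Lemma}
\begin{proof}
Split $P_j=D_j+C_j$ into its diagonal and off-diagonal parts. The entries of $C_j$ are at most $2c_{\max}$, and its row sums are at most $2R\gamma=o(1)$. The entries of $D_j$, and the eigenvalues of $P_j$ on vectors of sum zero, lie in $[0,1-\gamma']$.

Keep only paths with at least two jumps, and sort them by the first jump $a$ and the last jump $b$. The $(x,y)$ entry of the product is at least
\[\sum_{a<b}\big(D_1\cdots D_{a-1}C_a\,(P_{a+1}\cdots P_{b-1})\,C_bD_{b+1}\cdots D_M\big)(x,y).\]
The middle product differs from the matrix with all entries $1/m$ by at most $(1-\gamma')^{b-a-1}$ in operator norm. Rows and columns of the $C_j$ have Euclidean norm at most $2c_{\max}\sqrt m$. So replacing the middle product by that matrix changes each term by at most $(2R\gamma)^2(1-\gamma')^{M-2}/m$.

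After this replacement the sum equals $\Pr(\mathsf a<\mathsf b)/m$. Here $\mathsf a$ is the first jump time of the chain started at $x$, or $\infty$ if there is none. Independently, $\mathsf b$ is the index of the first jump of the chain run from $y$ through $P_M,\dots,P_1$, or $0$ if there is none. Finally,
\[\Pr(\mathsf a\ge\mathsf b)\le(1-\gamma')^M+\sum_{a=1}^M2R\gamma(1-\gamma')^{a-1}(1-\gamma')^{M-a}.\]
Adding the errors gives the result.
\end{proof}

\begin{Lemma}\label{lem:flatgaps}
Let $|U|\ge n-k$. Then $\beta_{c|_U}(\ell)\ge(1-5L^{-1/30})\gamma\ell$ for $\ell\le k$, and $\beta_{c|_U}(\ell)\ge\gamma\ell/(80\log L)$ for all $\ell$.
\end{Lemma}
\begin{proof}
Lemma \ref{lem:ops}(a) gives $\beta_{c|_U}(\ell)\ge\ell(\gamma'-\ell c_{\max})$, which proves the first claim. For the second, put $P=I-\Lap_U$, so that $\Delta_P=\Delta_{c|_U}$. Let $M$ be a power of two with $10\log L\le\gamma M<20\log L$. By Lemma \ref{lem:onecard}, all entries of $P^M$ are at least $1/(2|U|)$. Parts (b) and (c) of Lemma \ref{lem:ops} give $\beta_{c|_U}(\ell)\ge\ell/(4M)$.
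\end{proof}

The next two lemmas prepare the ends of the walk.

\begin{Lemma}\label{lem:burn}
Start from a fixed arrangement and take $u=\lfloor\eps T/4\rfloor$ steps, with any inserted permutations. The resulting arrangement $X$ satisfies $H(X)\ge\log n!-O(n\log L)$, where the constant depends only on $\eps$.
\end{Lemma}
\begin{proof}
Fix an order of the cards. Let $\Hist$ be the history of the cards before card $i$, and let $J$ be the event that a hidden step moves $i$. Consider the last such step. In the coordinates described above, it takes $i$ to its final position. So for every $y$,
\[\Pr(X(i)=y,\ J\mid\Hist)\le B:=\sum_{j\text{ hidden}}\frac{c_{\max}}{\Lambda(U_j)}.\]
Step $j$ is hidden with conditional probability $\Lambda(U_j)$, so $\E B\le uc_{\max}\le2L^2/n$. Put $q=\Pr(J)$. The log-sum inequality gives
\[H(X(i)\mid\Hist)\ge\E\Big[\Pr(J\mid\Hist)\log\frac{\Pr(J\mid\Hist)}B\Big]\ge q\log\frac{qn}{2L^2}.\]
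The history determines the final positions of the earlier cards. By the chain rule and convexity, $H(X)\ge n\bar q\log(\bar qn/2L^2)$, where $\bar q$ is the average of $q$ over all cards and all orders.

Let $V_i$ be the number of distinct cards with which $i$ is swapped. The event $J$ fails exactly when all of these precede $i$, so $1-\bar q$ is the average over $i$ of $\E[1/(1+V_i)]$. While $i$ has fewer than $L$ partners, each step gives it a new one with probability at least $\min_xd_x-Lc_{\max}\ge\gamma/2$. Comparison with a binomial variable gives
\[\E\frac1{1+V_i}\le\frac1L+\frac2{\gamma(u+1)}=O(1/L).\]
Thus $H(X)\ge nL-O(n\log L)$.
\end{proof}

\begin{Definition}
A random arrangement $X$ is \emph{spread outside $A$} if the positions of the cards of $A$ are deterministic and, for every set $S$ of other cards and every choice $z$ of their positions,
\[\Pr(X|_S=z)\le K^{|S|}/(n-|A|)_{|S|}.\]
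\end{Definition}

\begin{Lemma}\label{lem:split}
Let $X$ and $Y$ be independent random arrangements, each of entropy at least $\log n!-D$. The support of $(X,Y)$ can be partitioned into product sets, each with an associated set $A$ of cards, so that conditional on any piece, both $X$ and $Y$ are spread outside $A$. For the piece containing $(X,Y)$, we have $\E|A|\le2D/(\log K-1)$.
\end{Lemma}
\begin{proof}
Start with $A=\emptyset$, and ask a sequence of questions about $X$ and $Y$, always conditioning on the answers so far. If both are spread outside $A$, stop. Otherwise, suppose that $X$ is not, the other case being symmetric. Choose $S$ and $z$ with
\[q=\Pr(X|_S=z)>K^j/(m)_j,\qquad\text{where }j=|S|\ge1\text{ and }m=n-|A|.\]
Ask whether $X|_S=z$. If so, also ask for $Y|_S$, and add $S$ to $A$. Each round enlarges $A$ or shrinks a support, so the procedure stops. The pieces are product sets, so $X$ and $Y$ remain independent.

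Consider the potential $\Phi=2\log m!-H(X)-H(Y)$, computed from the current conditional laws. It is nonnegative, and starts at no more than $2D$. Consider the expected changes in one round. The entropy of $X$ falls by the binary entropy of $q$, which is at most $q\log(1/q)+q$. The entropy of $Y$ falls by at most $q\log(m)_j$, and $2\log m!$ falls by $2q\log(m)_j$. So the expected change in $\Phi$ is at most
\[q\log(1/q)+q-q\log(m)_j\le-qj(\log K-1).\]
The expected change in $|A|$ is $qj$. Hence $\Phi+(\log K-1)|A|$ is a supermartingale, and the bound follows.
\end{proof}

We turn to the middle of the walk, which will consist of $M$ steps with $(1+\eps/2)T\le M\le3T$. Call a history of these steps \emph{good} if it has at most $\eps T/4$ revealed steps. A good history has at least $(1+\eps/4)T$ hidden steps.

\begin{Lemma}\label{lem:route}
Let $A$ be a set of at most $k$ cards, with any distinct starting positions and any distinct targets. The probability that $\Hist_A$ is good and every card of $A$ ends at its target is at least $(1-o(1))/(n)_{|A|}$, uniformly in these choices.
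\end{Lemma}
\begin{proof}
For any set of at most $k$ cards, \eqref{eq:mass} shows that each step is revealed with conditional probability $o(1)$. So the history fails to be good with probability at most $2^M(o(1))^{\eps T/4}\le e^{-10T}\le n^{-4n}$.

Let $q_i$ be the probability that the first $i$ cards of $A$ have a good history and end at their targets. Condition on such a history for the first $i-1$ cards. By Lemma \ref{lem:onecard}, the $i$th card then ends at its target with probability at least $(1-\zeta)/(n-i+1)$, where
\[\zeta=(1+6RL)^2(1-\gamma')^{(1+\eps/4)T-2}=o(1/n).\]
Discarding the histories of the first $i$ cards which are not good, we get
\[q_i\ge\frac{1-\zeta}{n-i+1}\,q_{i-1}-n^{-4n}.\]
As $q_0=1$, induction gives $(n)_iq_i\ge1-i\zeta-in^{-3n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Further steps preserve a uniform lower bound on the attainable arrangements, so we may take $N=\lceil(1+\eps)T\rceil$. Put $M=N-2u$, and fix a target $\sigma$ of the attainable sign.

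Let $X$ be the arrangement after the first $u$ steps. Let $Y$ be obtained from $\sigma$ by undoing the last $u$ steps, with the permutations inserted among and after them. Then $X$, $Y$ and the middle steps are independent, and the walk ends at $\sigma$ exactly when the middle takes $X$ to $Y$.

Lemma \ref{lem:burn} applies to both $X$ and $Y$. So in Lemma \ref{lem:split} we have $\E|A|=O(nL^{-9/10}\log L)=o(k)$, and the pieces with $|A|\le k$ have total probability $1-o(1)$. Condition on one such piece, and put $m=n-|A|$. Condition also on a good history $\Hist_A$ of the middle steps which takes $X|_A$ to $Y|_A$.

Let $f$ and $g$ be the densities of the arrangements of the other $m$ cards in $X$ and $Y$. Let $W$ be the product of the transition operators of the hidden steps. The conditional probability that the middle takes $X$ to $Y$ is $\ip{Wf}g/m!$. We claim that
\begin{equation}\label{eq:two}
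\ip{Wf}g=2+o(1),
\end{equation}
uniformly over these conditionings.

Since $\sigma$ has the attainable sign, $Wf$ and $g$ are supported on the same sign class. Multiplication by the sign therefore shows that a representation $\la$ and its conjugate $\la'$ contribute equally to $\ip{Wf}g$. The trivial and sign representations contribute $1$ each. It remains to bound the contribution of the nontrivial $\la$ with $\la_1\ge\la_1'$.

Let such a $\la$ have level $\ell$. Then $\la'$ has level at least $\max(\ell,(m-1)/2)$. By Lemma \ref{lem:flatgaps}, for each $U=U_j$, the least eigenvalue of $\Delta_{c|_U}$ is at least $G(\ell)$ on both $\la$ and $\la'$. For $\la'$ and $\ell\le k$, this uses $(m-1)/(2Q)\ge k$. The eigenvalues on $\la'$ are $2\Lambda(U)$ minus those on $\la$. Hence a hidden step $1-\Delta_{c|_U}/\Lambda(U)$ has norm at most $e^{-G(\ell)}$ on $\la$.

The densities are spread, so $\|f_S\|^2$ and $\|g_S\|^2$ are at most $K^{|S|}$. By Lemma \ref{lem:levels} and the Cauchy--Schwarz inequality,
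\[|\ip{Wf}g-2|\le2\sum_{\ell\ge1}\binom m\ell K^\ell e^{-G(\ell)(1+\eps/4)T}.\]
This tends to $0$ by Lemma \ref{lem:sum}, which proves \eqref{eq:two}.

By Lemma \ref{lem:route}, on each piece with $|A|\le k$, the middle takes $X$ to $Y$ with probability at least
\[\frac{1-o(1)}{(n)_{|A|}}\cdot\frac{2-o(1)}{(n-|A|)!}=\frac{2-o(1)}{n!}.\]
Averaging over the pieces finishes the proof.
\end{proof}

\section{Further work}

One would like to know whether, on every vertex-transitive graph, the separation mixing time of the deck is asymptotic to that of $n$ independent cards. We have not proved this. Bounded degree expanders and the product of two equal complete graphs satisfy neither (F) nor (U), and for expanders we do not expect $T$ to be the correct time in general. The obstacle is Lemma \ref{lem:flatgaps}. In a sparse graph the cards of $A$ can surround a position, and one would have to show that this rarely persists when those cards are conditioned to reach their targets.

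It also remains to find the window and the limit profile for non-uniform weights. Our argument gives up time at both ends of the walk, so a profile like that of \cite{FN} would need a finer replacement for Lemma \ref{lem:split}.

\end{document}
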